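\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{statement}{Statement}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\HH{{\cal H}}
\def\KK{{\cal K}}
\def\BB{{\cal B}}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\HS{{\rm HS}}
\def\sbp{\subparagraph}

\title{Geometrical Quantization in Fock Space:\\ a Proof by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
Maslov and Shvedov showed that the canonical operator on an isotropic
manifold with complex germ gives the asymptotics of the Cauchy problem for
second quantized equations. We give an elementary proof of their theorem,
for manifolds of any finite dimension, any excitations of the germ, and
Hamiltonians with unbounded coefficients. A matrix identity shows that the
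leading residual is a derivative along the manifold, and one integration by
parts removes it.
}

\section{Introduction}

Multiparticle Schr\"odinger and Liouville equations with a weak interaction
are special cases of the following equation in Fock space:
\begin{equation}\label{eq}
i\epsilon\frac{\partial\Phi}{\partial t}=\hat H\Phi,\qquad
\hat H=H(\sqrt\epsilon\,\hat\psi^+,\sqrt\epsilon\,\hat\psi^-).
\end{equation}
Maslov and Shvedov \cite{MS} (see also \cite{MS1}) carried the complex germ
method \cite{M} over to this equation. They attach a wave packet to each
point of a $k$-dimensional isotropic manifold and integrate over the
manifold. Their main result, Theorem 2 of \cite{MS}, says that this integral,
transported by the classical flow, solves the Cauchy problem up to $o(1)$ as
$\epsilon\to0$.

A single packet is usually treated by the method of Hepp \cite{H}; see
\cite{AZ,AMZ} for field models. For $k>0$ two obstacles appear. The integral
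carries the factor $\epsilon^{-k/4}$, so the errors cannot simply be added.
Moreover, each packet leaves a residual of order one, which disappears only
after integration. The proof in \cite{MS}, the only one we know in this
generality, finds the limit of the scalar product of two such integrals and
rewrites it as a functional integral. This reduces the theorem to an equation
for a Gaussian integral over the tangent directions, which is left to the
reader.

The proof below needs none of these three steps, nor the theory of proper
canonical transformations. We write the residual explicitly as
$\sum_bX_bZ_b$, where the operators $X_b$ generate shifts along the manifold
(Lemma \ref{l5}). Integration by parts and one upper bound (Lemma \ref{l3})
then dispose of it. No statement of \cite{MS} is used.

Several ideas are borrowed. Conjugation by a Weyl operator goes back to
\cite{H}. The treatment of excitations by commutators is that of \cite{MS}.
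Shvedov \cite[Section 2]{S} has the derivative formula (\ref{dV}), and he
observes, from the limit $\epsilon\to0$, that terms $X_bZ_b$ do not change the
leading order of a superposition. In finite dimensions, integration by parts
over the centres of packets is used to justify the Herman--Kluk propagator
\cite{SR,LL}, and almost orthogonality is used for Gaussian beams \cite{LRT}.
See also \cite{GUW} for isotropic states as superpositions. What we add is
the explicit residual, together with the short estimates that make this
argument work under the weak domain hypothesis of \cite{MS}.

Section 2 introduces the canonical operator and estimates it. Section 3
describes the classical evolution and fixes the meaning of the hypotheses.
The theorem is stated in Section 4 and proved in Section 5.

\section{A canonical operator and its estimates}

\subsection{Notation}

A bar, $T$ and $+$ denote complex conjugation, transposition and the adjoint.
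In $l^2$ we write $(u,v)=u^+v$ and $|u|^2=(u,u)$. A sequence is {\em finite}
if it has finitely many nonzero terms.

A vector $Y$ of the symmetric Fock space $\HH=\oplus_n\HH^n$ over $l^2$ is
identified with its generating functional
$$Y(z)=\sum_n\frac1{\sqrt{n!}}\sum_{i_1,\dots,i_n}
Y^{(n)}_{i_1\dots i_n}z_{i_1}\cdots z_{i_n},\qquad z\in l^2.$$
The values at finite $z$ determine $Y$. In this presentation $\hat\psi^+=z$
and $\hat\psi^-=\partial=\partial/\partial z$. Let $\HH_r$ be the space with
the norm $\|Y\|_r^2=\sum_n(n+1)^r\|Y^{(n)}\|^2$. The operators $u^Tz$ and
$u^T\partial$ map $\HH_{r+1}$ to $\HH_r$ with norm at most $C_r|u|$. Put
$$X(u)=u^Tz-u^+\partial,\qquad W(u)=e^{X(u)},\qquad
\Gamma_M(z)=e^{z^TMz/2}.$$

We take two textbook facts for granted (see \cite{B}). First, the Weyl
operators $W(u)$ are unitary and strongly continuous, and
$W(u)Y(z)=e^{u^Tz-|u|^2/2}Y(z-\bar u)$. Consequently
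\begin{equation}\label{W}
\begin{gathered}
W(u)^{-1}zW(u)=z+\bar u,\qquad W(u)^{-1}\partial W(u)=\partial+u,\\
W(u)W(v)=e^{-i\Im(u,v)}W(u+v),\\
dW(u)=W(u)\,[X(du)+i\Im(u,du)]\quad\mbox{on }\HH_1.
\end{gathered}
\end{equation}
Second, for a symmetric Hilbert--Schmidt matrix $M$ with $\|M\|<1$,
\begin{equation}\label{gauss}
\|\Gamma_M\|^2=\det(1-M^+M)^{-1/2}.
\end{equation}

\subsection{Isotropic manifolds with complex germs}

Let $\tau\mapsto\phi(\tau)$ be a smooth embedding of a manifold $\Lambda^k$ in
$l^2$. Denote by $E$ the matrix with the $k$ columns
$e_b=\partial\phi/\partial\tau_b$, and put $g=E^+E$. Let $L$ be the diagonal
matrix with $k$ zeros followed by ones. In complex coordinates the axioms of
\cite{MS} read as follows.

\begin{definition}\label{d1}
The manifold is {\em isotropic} if $g$ is real and positive definite.
A {\em complex germ} is a pair of smooth operator functions $F,G$ on its
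universal covering such that
\begin{description}
\item[g1)] $F$ is Hilbert--Schmidt, and $G$ and $G^{-1}$ are bounded;
\item[g2)] the first $k$ columns of $F$ and $G$ form $E$ and $\bar E$
respectively;
\item[g3)] $F^TG=G^TF$ and $G^+G-F^+F=L$;
\item[g4)] a change of sheet multiplies $F$ and $G$ on the right by the same
unitary matrix.
\end{description}
\end{definition}

Denoting the columns of $F,G$ by $F_\alpha,G_\alpha$, we set
$$N=FG^{-1},\qquad K=Eg^{-1}E^T,\qquad M=N-K,$$
$$X_b=X(e_b),\qquad a_\alpha^+=G_\alpha^+z-F_\alpha^+\partial,\qquad
a_\alpha=G_\alpha^T\partial-F_\alpha^Tz\qquad(b\le k<\alpha).$$
By g2 and g3, $[a_\alpha,a_\alpha^+]=1$, and all other pairs of the operators
$X_b,a_\alpha,a_\alpha^+$ commute.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{l1}
The matrix $M$ is symmetric, $M\bar E=0$, and
$$\|M\|_\HS\le\|F\|_\HS\|G^{-1}\|,\qquad\|M\|^2\le1-\|G\|^{-2}.$$
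\end{lemma}

\sbp{Proof.}
We have $N^T=N$ by g3 and $N\bar E=E$ by g2. Hence $M=NP$, where
$P=1-\bar Eg^{-1}E^T$ is the orthogonal projector onto the complement of the
columns of $\bar E$. Only the last inequality remains. If $y=Gx$ lies in the
range of $P$, then $|y|^2=(y,GLx)\le\|G\|\,|y|\,|Lx|$, and g3 gives
$$|Ny|^2=|Fx|^2=|y|^2-|Lx|^2\le(1-\|G\|^{-2})|y|^2.$$
This proves Lemma \ref{l1}.

\begin{lemma}\label{l2}
Let $M=M^T$, $\|M\|\le q<1$ and $\|M\|_\HS\le p$. Let $Y\in\HH$ satisfy
$Y(z)=Q(z)\Gamma_M(z)$ for finite $z$, where $Q$ is a polynomial of degree at
most $d$ in every finite set of variables. Then $\|\Gamma_M\|_r\le C$ and
$\|Y\|_r\le C\|Y\|$, with $C$ depending only on $q,p,d,r$.
\end{lemma}

\sbp{Proof.}
Choose $\rho>1$ with $\rho q<1$. By (\ref{gauss}), the sum
$\sum_n\rho^n\|\Gamma_M^{(n)}\|^2=\|\Gamma_{\rho M}\|^2$ is bounded, which
gives the first estimate. Since symmetrization is a contraction,
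multiplication by the functional of a unit vector of $\HH^m$ maps $\HH^n$ to
$\HH^{n+m}$ with norm at most $\binom{n+m}{m}^{1/2}\le(n+1)^{m/2}$. Now $Q$
consists of the terms of degree at most $d$ in the product $Y\Gamma_{-M}$.
Therefore $\|Q\|\le C\|Y\|$, and
$\|Y\|_r\le C\|Q\|\,\|\Gamma_M\|_{r+d}\le C'\|Y\|$.
This proves Lemma \ref{l2}.

\subsection{The canonical operator}

Let $\theta$ be a real primitive of the form $-\Im(\phi,d\phi)$, which is
closed by isotropy. For an $\HH$-valued function $Y(\tau)$ put
\begin{equation}\label{K}
\KK^\epsilon Y=\epsilon^{-k/4}\int V(\tau)Y(\tau)\,d\tau,\qquad
V=e^{i\theta/\epsilon}W(\phi/\sqrt\epsilon).
\end{equation}
The phase cancels the scalar term in the last line of (\ref{W}), so that
\begin{equation}\label{dV}
\partial V/\partial\tau_b=\epsilon^{-1/2}\,VX_b.
\end{equation}

\begin{lemma}\label{l3}
Let the integral (\ref{K}) be taken over a coordinate ball $O$ on which $E$ is
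bounded and $|\phi(\tau)-\phi(\tau')|\ge c|\tau-\tau'|$, $c>0$. Then
\begin{enumerate}
\item $\|\KK^\epsilon Y\|^2\le C\int_O\|Y(\tau)\|_{k+1}^2\,d\tau$, where $C$
depends only on $c$ and $k$;
\item $\KK^\epsilon(X_bZ)\to0$ as $\epsilon\to0$, for every
$Z\in L^2(O;\HH_{k+2})$.
\end{enumerate}
\end{lemma}

\sbp{Proof.}
For $u\ne0$ and $D=u^+\partial/|u|$ we have $[D,W(u)]=|u|W(u)$. Taking this
commutator $r$ times gives
$$|u|^r(Y,W(u)Y')=\sum_{j=0}^r(-1)^j\binom rj
\big((D^+)^{r-j}Y,\,W(u)D^jY'\big).$$
Hence $|(Y,W(u)Y')|\le C_r(1+|u|)^{-r}\|Y\|_r\|Y'\|_r$. By (\ref{W}),
\begin{equation}\label{over}
|(V(\tau)Y,V(\tau')Y')|\le
\frac{C\,\|Y\|_{k+1}\|Y'\|_{k+1}}
{(1+|\phi(\tau)-\phi(\tau')|/\sqrt\epsilon)^{k+1}}.
\end{equation}
Write $\|\KK^\epsilon Y\|^2$ as a double integral, and bound the product of
the two norms by the sum of their squares. The first assertion follows,
because the integral of
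$\epsilon^{-k/2}(1+c|\tau-\tau'|/\sqrt\epsilon)^{-k-1}$ over
$\tau'\in{\bf R}^k$ is finite and independent of $\epsilon$.

If $Z$ is smooth with compact support in $O$, then (\ref{dV}) and integration
by parts give
\begin{equation}\label{parts}
\KK^\epsilon(X_bZ)=-\sqrt\epsilon\,\KK^\epsilon(\partial Z/\partial\tau_b)
=O(\sqrt\epsilon).
\end{equation}
Such $Z$ are dense in $L^2(O;\HH_{k+2})$. On this space the maps
$Z\mapsto\KK^\epsilon(X_bZ)$ are bounded uniformly in $\epsilon$, by the first
assertion. This proves Lemma \ref{l3}.

\section{Time evolution of the manifold and of the germ}

Let
$$H(\bar\phi,\phi)=\sum_{m,n=1}^s\ \sum_{i,j}
H^{(m,n)}_{i_1\dots i_mj_1\dots j_n}
\bar\phi_{i_1}\cdots\bar\phi_{i_m}\phi_{j_1}\cdots\phi_{j_n}$$
be a real polynomial, and let $\hat H$ in (\ref{eq}) be normally ordered.
Introduce the matrices
$$A_{mn}=\frac{\partial^2H}{\partial\bar\phi_m\partial\phi_n},\qquad
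B_{mn}=\frac{\partial^2H}{\partial\phi_m\partial\phi_n}.$$
The matrix $A$ is Hermitian and may be unbounded. The matrix $B$ is symmetric
and, as in \cite{MS}, is assumed to be Hilbert--Schmidt along the trajectories.

\begin{definition}\label{d2}
A {\em canonical transformation corresponds to} $H$ on $[0,T]$ if the Cauchy
problems
\begin{equation}\label{ham}
i\dot\phi=\partial H/\partial\bar\phi,\qquad\phi(\tau,0)=\phi(\tau),
\end{equation}
\begin{equation}\label{var}
i\dot\Omega=A\Omega+\bar B\Pi,\qquad i\dot\Pi=-\bar A\Pi-B\Omega,\qquad
\Omega(0)=0,\quad\Pi(0)=1
\end{equation}
have solutions, smooth in $\tau$, with $\phi\in l^2$, $\Pi$ bounded and
$\Omega$ Hilbert--Schmidt. The germ is transported by
$$F=\Omega G(0)+\bar\Pi F(0),\qquad G=\Pi G(0)+\bar\Omega F(0).$$
\end{definition}

Thus $(F,G)$ obeys the same equations as $(\Omega,\Pi)$. In \cite{MS} the sense
of these infinite systems and series is left implicit. We adopt the following
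reading throughout.

\begin{description}
\item[c1)] The map $(\tau,t)\mapsto\phi\in l^2$ is of class $C^1$. The norms
$\|\Pi\|$, $\|\Omega\|_\HS$, $\|B\|_\HS$ are bounded on compact sets of
$(\tau,t)$.

\item[c2)] Solutions of the equations (\ref{var}) are understood in the
interaction picture. That is, the rows of $A$ lie in $l^2$, there is a unitary
solution of $i\dot U=AU$, $U(0)=1$, with rows absolutely continuous in $l^2$,
and the substitution
\begin{equation}\label{sub}
\Omega\to U^+\Omega,\qquad\Pi\to U^T\Pi,\qquad B\to U^TBU
\end{equation}
gives a solution of the same equations with $A=0$.

\item[c3)] The chain rule and Taylor's formula apply to the polynomial $H$, as
they do in \cite{MS}. The chain rule says that
$dH=2\Re(d\phi,\partial H/\partial\bar\phi)$ and that $(E,\bar E)$ solves the
equations (\ref{var}). Taylor's formula says that, for the packets to which
$\hat H$ is applied below,
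\begin{equation}\label{taylor}
W(\phi/\sqrt\epsilon)^{-1}\hat HW(\phi/\sqrt\epsilon)Y
=H(\bar\phi+\sqrt\epsilon z,\phi+\sqrt\epsilon\partial)Y
=\sum_{j=0}^{2s}\epsilon^{j/2}H_jY.
\end{equation}
Here $H_j$ is the term of degree $j$ in $z,\partial$, and the series $H_jY(z)$
need converge only for finite $z$.
\end{description}

In view of (\ref{ham}), the first terms in (\ref{taylor}) are
\begin{equation}\label{H012}
H_0=H,\qquad H_1=iX(\dot\phi),\qquad
H_2=\tfrac12z^T\bar Bz+z^TA\partial+\tfrac12\partial^TB\partial.
\end{equation}

\begin{remark}\rm
Some convention like c2 is necessary. Take $B=0$ and $A=-i\,d/dx$ in a basis of
$L^2(0,1)$ consisting of test functions. The shift with zero inflow yields an
entrywise solution of (\ref{var}) with $G=0$ at $t=1$, and then $M$ is not even
defined.

On the other hand, c2 asks no more than classical solvability. Put
$Su=\bar\Pi u+\Omega\bar u$ and $\BB u=-i\bar B\bar u$. Let $A$ be symmetric on
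a domain containing the finite sequences, each of its rows being bounded in
$l^2$ on $[0,T]$. Suppose that $S^{-1}$ is bounded on $[0,T]$ and that, for
finite $u$, $Su$ is a classical solution of $\dot w=-iAw+\BB w$. For any
classical solution $w$ the terms with $A$ cancel in
$\frac d{dt}(Su,w)=(\BB Su,w)+(Su,\BB w)$. In integral form this extends to all
$u$ and to all $w=Su'$. Solve $\dot J=-S^{-1}\BB SJ$, $J(0)=1$, and put $U=SJ$.
Then $U$ is onto and $(Uu,Uu')$ is constant, so $U$ is unitary. Also
$i\dot U=AU$ row by row, and $\frac d{dt}(Uu,w)=(Uu,\BB w)$. This is c2.
\end{remark}

\begin{lemma}\label{l4}
Isotropy and the properties g1--g4 hold for all $t\in[0,T]$. The quantities
$\|g^{-1}\|$, $\|F\|_\HS$, $\|G\|$, $\|G^{-1}\|$ and $(\det G^+G)^{-1}$ are
bounded on compact sets of $(\tau,t)$.
\end{lemma}

\sbp{Proof.}
Property g4 and the bounds for $\|F\|_\HS$ and $\|G\|$ are clear from
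Definition \ref{d2} and c1. The substitution (\ref{sub}) replaces $E,F,G$ by
$U^+E,U^+F,U^TG$ and affects none of the other assertions. So we may assume
that
\begin{equation}\label{free}
i\dot F=\bar BG,\qquad i\dot G=-BF,\qquad i\dot E=\bar B\bar E.
\end{equation}
These are linear equations with bounded coefficients. Uniqueness gives g2, and
also $Ex\ne0$ for real $x\ne0$. Next,
\begin{equation}\label{GG}
i(F^TG)^{\textstyle\cdot}=G^T\bar BG-F^TBF,\qquad
i(G^+G)^{\textstyle\cdot}=i(F^+F)^{\textstyle\cdot}=F^+\bar BG-G^+BF.
\end{equation}
The first matrix is symmetric, so g3 is preserved. The upper $k\times k$ corner
of $G^+G-F^+F=L$ says that $g$ is real. Hence $g>0$, and $g^{-1}$ is locally
bounded by continuity.

By g3, $|Lx|\le|Gx|$. The vector $x'$ of the first $k$ components of $x$
satisfies $|\bar Ex'|\le|Gx|+\|G\|\,|Lx|$. Thus $|x|\le C|Gx|$ with a locally
bounded $C$. By (\ref{free}), $G-G(0)$ is compact, so $G$ is invertible by the
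Fredholm alternative. Finally, $G^+G-1=L-1+F^+F$ has locally bounded trace
norm, and therefore so has $(G^+G)^{-1}-1$. This proves Lemma \ref{l4}.

\section{Asymptotics of the Cauchy problem}

Extend the phase to all $t$ by
\begin{equation}\label{theta}
d\theta=-\Im(\phi,d\phi)-H\,dt.
\end{equation}
This form is closed, since $\Im(e_b,e_{b'})=0$ and
$\partial H/\partial\tau_b=-2\Im(e_b,\dot\phi)$. Denote by $\KK_t^\epsilon$ the
operator (\ref{K}) at time $t$.

Fix $f_0\in C_0^\infty(\Lambda^k)$ and a finite sequence
$\nu=(\nu_{k+1},\nu_{k+2},\dots)$ of nonnegative integers. Write
$(a^+)^\nu=\prod_\alpha(a_\alpha^+)^{\nu_\alpha}$ and set
\begin{equation}\label{Psi}
\Psi^\epsilon(t)=\KK_t^\epsilon Y,\qquad Y=\chi\,(a^+)^\nu\Gamma_M,
\end{equation}
\begin{equation}\label{chi}
\chi=\frac{f_0\,(\det g)^{1/2}}{(2\pi)^{k/2}(\det G^+G)^{1/4}}
\exp\Big(-\frac i2\int_0^t\Re\tr BN\,dt'\Big).
\end{equation}
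This is the vector of Theorem 2 in \cite{MS}. Indeed, the action used there is
$\theta-i|\phi|^2/2$, for a suitable additive constant in $\theta$, and the
packet denoted there by
$\bar{\cal A}_{k+1}^{\nu_{k+1}}\bar{\cal A}_{k+2}^{\nu_{k+2}}\cdots
\hat\Phi_{\phi,M}$ is
$$\Theta^\epsilon=e^{-|\phi|^2/2\epsilon}\,W(\phi/\sqrt\epsilon)\,
(a^+)^\nu\Gamma_M.$$

For $\nu\ne0$ the matrices in g4 are taken to be diagonal. We impose the
quantization condition, which says that $VY$ is single-valued on $\Lambda^k$.
It does not depend on $t$, because $\dot\theta$, $\Pi$ and $\Omega$ are
single-valued. The limit $\epsilon\to0$ is taken over the values that satisfy
it.

\begin{theorem}[Maslov and Shvedov]\label{t1}
Let $\hat H$ be selfadjoint, let a canonical transformation correspond to $H$
on $[0,T]$, and let $\sum_{m,n}|B_{mn}|^2<\infty$. Suppose that
\begin{equation}\label{hyp}
\|\hat H\Theta^\epsilon(\tau,t)\|\le C,\qquad
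0<\epsilon<\epsilon_0,\quad\tau\in{\rm supp}\,f_0,\quad t\in[0,T].
\end{equation}
Then the solution of (\ref{eq}) with $\Phi(0)=\Psi^\epsilon(0)$ satisfies
$$\sup_{0\le t\le T}\|\Phi(t)-\Psi^\epsilon(t)\|\to0,\qquad
\|\Phi(t)\|=O(1)\qquad(\epsilon\to0).$$
\end{theorem}

The case $\nu=0$ is Theorem 1 of \cite{MS}.

\section{Proof of the theorem}

We begin with the formula for the residual. Put
$$\beta=E^TBE,\qquad
v=\big(MBE-\bar B\bar E+\tfrac12Eg^{-1}\bar\beta\big)g^{-1},$$
and let $v_1,\dots,v_k\in l^2$ be the columns of $v$.

\begin{lemma}\label{l5}
For finite $z$ the function $Y(z)$ is absolutely continuous in $t$, and almost
everywhere
\begin{equation}\label{key}
(i\partial_t-H_2)Y=\sum_{b=1}^kX_bZ_b,\qquad
Z_b=\chi\,(a^+)^\nu(v_b^Tz)\Gamma_M.
\end{equation}
\end{lemma}

\sbp{Proof.}
Let $\tilde Y$ be built from the matrices transformed by (\ref{sub}). Then
$Y(z)=\tilde Y(U^Tz)$, and the same rule holds for $X_bZ_b$ and for the terms
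of $H_2Y$ that contain $B$. Applying $i\partial_t$ to the argument $U^Tz$
produces exactly the remaining term $z^TA\partial Y$. So we may assume that
$A=0$.

By (\ref{free}), $E$, $F$ and $G-G(0)$ are now Lipschitz in $t$ in the
Hilbert--Schmidt norm, and by (\ref{GG}) $G^+G-1$ is Lipschitz in the trace
norm. The same equations give
$$i\dot N=\bar B+NBN,\qquad i\dot g=\bar\beta-\beta,\qquad
i(\log\det G^+G)^{\textstyle\cdot}=\overline{\tr BN}-\tr BN,$$
$$i\dot K=\bar B\bar Eg^{-1}E^T+Eg^{-1}E^+\bar B
-Eg^{-1}(\bar\beta-\beta)g^{-1}E^T.$$
Substitute $N=M+K$, and note that $KBK=Eg^{-1}\beta g^{-1}E^T$ and
$\tr BK=\tr g^{-1}\beta$. We obtain
$$i\dot M=\bar B+MBM+Ev^T+vE^T,\qquad
i\dot\chi=\tfrac12(\tr BM+\tr g^{-1}\bar\beta)\chi.$$
On the other hand,
$$H_2\Gamma_M=\tfrac12\big[\tr BM+z^T(\bar B+MBM)z\big]\Gamma_M.$$
Since $E^+M=0$, we have $e_b^+\partial\Gamma_M=0$ and
$E^+v=-\frac12\bar\beta g^{-1}$. Therefore
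$$(i\partial_t-H_2)\chi\Gamma_M
=\chi\sum_b\big[(e_b^Tz)(v_b^Tz)-e_b^+v_b\big]\Gamma_M
=\sum_bX_b\,\chi\,(v_b^Tz)\Gamma_M.$$
This is (\ref{key}) for $\nu=0$. Now apply $(a^+)^\nu$ to both sides. Each
$a_\alpha^+$ commutes with $X_b$. It also commutes with $i\partial_t-H_2$,
because by (\ref{free})
$$i\dot a_\alpha^+=F_\alpha^+\bar Bz+G_\alpha^+B\partial=[H_2,a_\alpha^+].$$
This proves Lemma \ref{l5}.

\sbp{Proof of Theorem \ref{t1}.}
The assertion is linear in $f_0$. By a partition of unity we may assume that
$f_0$ is supported in a small coordinate ball $O$. Since $E$ is continuous and
injective and $[0,T]$ is compact, Lemma \ref{l3} applies on $O$ with the same
$c$ for all $t$. All functions of $(\tau,t)$ below have measurable components,
and all bounds are uniform on $O\times[0,T]$.

By Lemmas \ref{l1}, \ref{l2} and \ref{l4}, $Y$ and $Z_b$ are bounded in every
$\HH_r$. In particular, Lemma \ref{l3} gives
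$\|\Phi(t)\|=\|\Psi^\epsilon(0)\|=O(1)$.

Use (\ref{hyp}) and (\ref{taylor}) for $2s+1$ fixed values of $\epsilon$.
Inverting the Vandermonde matrix shows that each $H_jY$ is bounded in $\HH$.
It is a polynomial of degree at most $j+\sum\nu_\alpha$ times $\Gamma_M$, so by
Lemma \ref{l2} it is bounded in every $\HH_r$. Consequently (\ref{key}),
integrated over $t$, is an equality in $\HH_r$, and $Y$ is Lipschitz in $t$
there.

By (\ref{W}), (\ref{H012}) and (\ref{theta}),
$i\dot V=V(\epsilon^{-1}H_0+\epsilon^{-1/2}H_1)$. Together with (\ref{taylor})
and (\ref{key}) this gives
$$(i\partial_t-\hat H/\epsilon)VY=VR,\qquad
R=\sum_bX_bZ_b-\sum_{j=3}^{2s}\epsilon^{j/2-1}H_jY.$$
For each $\tau$ the vector $VY$ is Lipschitz in $t$ and lies in the domain of
$\hat H$, so Duhamel's formula applies to it. Integrating that formula over
$\tau$, we find
$$\Phi(t)-\Psi^\epsilon(t)
=i\int_0^te^{-i(t-t')\hat H/\epsilon}\,\KK_{t'}^\epsilon R\,dt'.$$
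By the first assertion of Lemma \ref{l3},
$$\sup_{0\le t\le T}\|\Phi(t)-\Psi^\epsilon(t)\|
\le\sum_b\int_0^T\|\KK_t^\epsilon(X_bZ_b)\|\,dt+C\sqrt\epsilon,$$
and the integrands are uniformly bounded. By the second assertion they tend to
zero for each $t$. Dominated convergence proves Theorem \ref{t1}.

\begin{remark}\rm
If the $Z_b$ are continuously differentiable in $\tau$, with derivatives
bounded in $\HH_{k+1}$, then (\ref{parts}) applies to them directly and the
error is $O(\sqrt\epsilon)$.
\end{remark}

The proof of Corollary 1 in \cite{MS} also shows that the norm does not tend to
zero. We did not need this. We include it so that $O(1)$ in the theorem may be
read as the exact order. The argument follows \cite{MS}, without the
functional integrals.

\begin{statement}
If $f_0\ne0$, then $\|\Phi(t)\|$ has a positive limit as $\epsilon\to0$.
\end{statement}

\sbp{Proof.}
Write $\|\Phi(t)\|^2=\|\KK_0^\epsilon Y\|^2$ as a double integral. By
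(\ref{over}), the complement of a neighbourhood of the diagonal contributes
$O(\sqrt\epsilon)$. Near the diagonal put $\tau'=\tau+\sqrt\epsilon\,\xi$. Then
$$V(\tau)^{-1}V(\tau')
=\exp\Big(-\frac i\epsilon\int_\tau^{\tau'}\Im(\phi-\phi(\tau),d\phi)\Big)
W\Big(\frac{\phi(\tau')-\phi(\tau)}{\sqrt\epsilon}\Big)\to W(E\xi)$$
strongly. With (\ref{over}) as a majorant, the limit of the double integral is
$\int\langle Y,Y\rangle\,d\tau$, where
$\langle Y,Y'\rangle=\int_{{\bf R}^k}(Y,W(E\xi)Y')\,d\xi$.

Since $W(E\xi)X_b=\partial W(E\xi)/\partial\xi_b$, this form vanishes when
$Y'=X_bZ$. The operators $a_\alpha,a_\alpha^+$ commute with $X_b$ and
$W(E\xi)$, and $a_\alpha\Gamma_M=-(KG_\alpha)^Tz\,\Gamma_M$ is a linear
combination of the $X_b\Gamma_M$. Moving the $a_\alpha$ to the right and using
$e_b^+\partial\Gamma_M=0$, we get
$$\langle Y,Y\rangle=\nu!\,|\chi|^2\langle\Gamma_M,\Gamma_M\rangle
=\nu!\,|\chi|^2\|\Gamma_M\|^2\int e^{-\xi^Tg\xi/2}\,d\xi,\qquad
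\nu!=\prod_\alpha\nu_\alpha!.$$
This is positive wherever $f_0\ne0$, which proves the statement.

\end{document}
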